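# Dynamical phase transition of a one-dimensional kinetic Ising model with arbitrary boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Glauber chain at a positive temperature is considered, with an arbitrary irreducible finite-state dynamics at each end. The boundaries need not satisfy detailed balance, and the equations for the one-point functions need not close. It is shown that the spectral gap of the full generator has a thermodynamic limit, and that every boundary produces a dynamical phase transition as its speed is varied. For one boundary spin obeying detailed balance, the transition is unique along each ray of rates and lies on an analytic curve. The relaxation rate then leaves its bulk value quadratically, and is bounded on both sides by explicit expressions.

## 1 Introduction

The time a stochastic system needs to reach its stationary state can be a singular function of the rates, even when that state varies smoothly. What is known exactly about such dynamical phase transitions comes mostly from solvable one-dimensional models, such as the open exclusion process [1]. It is natural to ask whether a transition found in this way survives when solvability is lost.

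For the Glauber chain [2], a transition induced by the boundaries was found by Khorrami and Aghamohammadi [3]. They gave each end spin four flip rates, and imposed the relation among them that closes the equations for the one-point functions. Such systems are called *autonomous*. The one-point functions then relax at the bulk rate in a *fast phase*, and at a smaller, boundary-dependent rate in a *slow phase*. Complex boundary modes were included in [4], and nonuniform couplings in [5]. Exact results on the finite semi-open chain have appeared recently [6].

The analyses in [3–5] all rest on autonomy. Non-autonomous rates were studied in [7], to first order and for translation-invariant systems. It was found there that an arbitrarily small violation of autonomy can change the relaxation time discontinuously. So the persistence of the transition cannot be taken for granted. To my knowledge, it has not been established for non-autonomous boundaries.

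Here autonomy is dropped altogether, with no small parameter, and all observables are treated. The end spin may also be replaced by a layer of any finite width, with its own flips, exchanges, couplings and temperatures. The tools are duality with annihilating random walks [8], expansions in spin monomials as in [9], a cluster decomposition modelled on the HVZ theorem [10], and the Schur–Feshbach reduction.

The paper is arranged as follows. Section 2 defines the model. In section 3, the thermodynamic limit of the gap is obtained, together with a generalization of the characteristic equation of [3]. Section 4 proves that every boundary has a transition. Section 5 determines its order, and bounds its position, for a boundary spin with detailed balance.

## 2 Kinetic Ising model on a lattice with general boundaries

Put

$$
\gamma=\tanh 2\beta J,\qquad \eta=\tanh\beta J,\qquad \Gamma_0=2(1-\gamma),
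$$

so that $\gamma(\eta+\eta^{-1})=2$. We take $0<\beta J<\infty$. The antiferromagnet is reduced to this case by $s_k\to(-1)^ks_k$. The bulk spin $s_k$, $1\le k\le L$, flips with the rate

$$
1-\tfrac{\gamma}{2}\,s_k(s_{k-1}+s_{k+1}). \tag{1}
$$

A *boundary rule* $Q$ consists of a finite set $\Omega$ with at least two elements, a function $\sigma:\Omega\to\{\pm1\}$, and two irreducible Markov generators $Q^\pm$ on $\Omega$. The boundary state $\omega$ evolves by $Q^{s_1}$, and $s_0=\sigma(\omega)$ is used in (1). A second rule $Q'$ acts in the same way at the right end. Any change of the dynamics within a finite distance of an end is of this form, provided the single-flip rates remain positive. We write $rQ$ for the rule with all rates multiplied by $r>0$.

The basic example is $\omega=s_0$, with four positive rates for the pair $(s_0,s_1)$:

$$
\uparrow\downarrow\xrightarrow{g_1}\downarrow\downarrow,\qquad
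\uparrow\uparrow\xrightarrow{g_2}\downarrow\uparrow,\qquad
\downarrow\uparrow\xrightarrow{g_3}\uparrow\uparrow,\qquad
\downarrow\downarrow\xrightarrow{g_4}\uparrow\downarrow. \tag{2}
$$

It is autonomous only if $g_1+g_4=g_2+g_3$. Otherwise $\langle s_0s_1\rangle$ enters the equation for $\langle s_0\rangle$, and the hierarchy does not close.

Let $\mathcal L=-H$ be the generator acting on functions. The gap $\Gamma_L$ is the smallest real part of a nonzero eigenvalue of $H$, and the relaxation time is $1/\Gamma_L$.

For the semi-infinite chain with the rule $Q$, let $P_t$ be the Markov semigroup, and put $\operatorname{osc}F=\sup_{\xi,\xi'}|F(\xi)-F(\xi')|$. Its relaxation rate is

$$
\Gamma(Q)=\sup\{\Gamma:\ \operatorname{osc}P_tF=O(e^{-\Gamma t})\ \text{for every local }F\}.
$$

Throughout, we use

$$
\lambda(z)=2-\gamma(z+z^{-1}).
$$

This maps $0<|z|<1$ bijectively onto the complement of the band $[\Gamma_0,4-\Gamma_0]$.

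## 3 The relaxation time in the thermodynamic limit

**Theorem 1.** *For every rule, $0<\Gamma(Q)\le\Gamma_0$, and $\Gamma(Q)$ is continuous in the rates. For every pair of rules,*

$$
\lim_{L\to\infty}\Gamma_L=\Gamma_*:=\min\{\Gamma(Q),\Gamma(Q')\}.
$$

Since $H$ is in general not normal, approximate eigenvectors do not suffice to prove this. We show that states with two or more separated excitations decay faster than the slowest mode, and then eliminate them exactly.

### 3.1 Evolution of the monomials

Choose a real basis $e_0=1,e_1,\dots$ of functions on $\Omega$, with $|e_i|\le1$, and similarly at the right end. Every function is a combination of the monomials

$$
e_x=e_i(\omega)\,s_A\,e'_{i'}(\omega'),\qquad s_A=\prod_{k\in A}s_k,\qquad x=(i,A,i').
$$

On the half-line, $i'$ is absent. We call the elements of $A$ particles. The flip of $s_k$ annihilates $s_A$ if $k\notin A$, and otherwise gives

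$$
\mathcal L_ks_A=-2s_A+\gamma\,s_{A\setminus k}(s_{k-1}+s_{k+1}). \tag{3}
$$

Thus $\mathcal L$ is the sum of three parts:

- The generator of annihilating walks, which jump with the rate $\gamma$ in each direction and disappear on leaving $[1,L]$.
- The diagonal term $-\Gamma_0|A|$.
- Two fixed matrices. One acts on $i$ and the occupation of site 1, and annihilates the state with $i=0$ and site 1 empty. The other acts similarly at the right end.

Use the absolute values of the off-diagonal entries of the two matrices as additional jump rates. This defines a jump process $x_t$, and the Feynman–Kac formula reads

$$
e^{t\mathcal L}e_x=\mathbb E_x[W_t\,e_{x_t}]. \tag{4}
$$

Here $W_t$ is a product of signs, of $\exp(-\Gamma_0\int_0^t|A_u|\,du)$, and of the exponentiated time integral of bounded boundary terms. In particular, $|W_t|\le e^{Ct}$.

Fix $a>0$ so small that $\Gamma_a:=2-2\gamma\cosh a>0$. Let $d(k)=\min(k,L+1-k)$, or $d(k)=k$ on the half-line, and put

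$$
w(x)=\exp\Big[a\sum_{k\in A}d(k)\Big],\qquad
\Big\|\sum_xF_xe_x\Big\|=\sum_xw(x)|F_x|.
$$

This norm dominates the supremum norm.

Let $\mathcal L^+$ be $\mathcal L$ with the off-diagonal entries of the two boundary matrices replaced by their absolute values. For $0\le c\le a$ and $w_c=we^{-c|A|}$,

$$
\sum_y\mathcal L^+_{yx}\,w_c(y)\le(C_0-\Gamma_a|A|)\,w_c(x), \tag{5}
$$

with $C_0$ independent of $L$. Indeed, a jump $k\to k\pm1$ inside the chain multiplies $w_c$ by at most $e^{a[d(k\pm1)-d(k)]}$, whether or not it causes an annihilation. The two factors add up to at most $2\cosh a$, because $d$ is concave with increments in $\{0,\pm1\}$. The ends contribute a bounded amount. For $c=0$ and the walks alone, (5) holds with $C_0=0$.

On the half-line, (4) therefore defines a strongly continuous semigroup in this norm, which agrees with $P_t$. Finite combinations of monomials are a core. This is because the generator is a bounded perturbation of the walk part, which preserves each space with at most $n$ particles and is bounded there.

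We denote by $S_t$ the half-line semigroup modulo constants, obtained by deleting the coefficient of $1$. Similarly $S'_t$ refers to $Q'$, and $S_t^L$ to the finite chain. The *mass* of a set of paths is the expectation of $|W_T|w(x_T)$ over that set.

**Lemma 1.** *Let $T\ge a/\Gamma_a$ and $\varepsilon>0$. For all sufficiently large $R$, and all $4R\le L\le\infty$, each label $x$ has one of the following properties.*

*(i) The total mass of the paths from $x$ is at most $\varepsilon w(x)$.*

*(ii) The label splits into a left cluster containing $i$, a middle cluster of $n\ge0$ particles, and a right cluster containing $i'$. Up to paths of mass at most $\varepsilon w(x)$, these evolve independently during $[0,T]$. The outer clusters evolve as on their half-lines, and stay within distance $R$ of their ends. The middle cluster keeps its $n$ particles, and its mass is at most $e^{-n\Gamma_aT}$ times its initial weight.*

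*Proof.* Use (5) with $c=a(1-t/T)$. Since $a/T\le\Gamma_a$, the total mass is at most $e^{C_0T-a|A|}w(x)$. So there is an $N$ such that (i) holds for $|A|\ge N$.

Let $|A|<N$, and let $n_T$ be the number of jumps up to time $T$. The boundary jumps are dominated by a Poisson clock of fixed rate, and each adds at most one particle. Given $j$ rings of this clock, the number of other jumps is dominated by a Poisson variable of mean $2\gamma T(N+j)$. So all exponential moments of $n_T$ are bounded, uniformly in $x$ and $L$. Each jump multiplies $w$ by at most $e^a$.

For an integer $\ell$, one of the intervals $(2j\ell,2(j+1)\ell]$, $1\le j\le N$, contains no particle. The same holds at the right end. Cut $A$ at these two intervals, and take $R\ge2(N+1)\ell$.

Run the true process and the three independent cluster processes with the same clocks. They agree if $n_T<\ell$. In that case the outer clusters stay within distance $R$ of their ends, and the middle one stays at distance at least $\ell$ from both ends. An annihilation in the middle then multiplies $w$ by at most $e^{-2a\ell}$.

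In either process, the paths with $n_T\ge\ell$ or with such an annihilation have mass at most

$$
e^{CT}\,\mathbb E\big[e^{an_T}(1_{\{n_T\ge\ell\}}+e^{-2a\ell})\big]\,w(x).
$$

This is below $\varepsilon w(x)/2$ for large $\ell$. The bound on the middle cluster is (5) with $c=C_0=0$. ∎

### 3.2 The semi-infinite lattice

Define $\rho=\rho(Q,a)$ so that $e^{-\rho}$ is the spectral radius of $S_1$.

**Lemma 2.** *One has $\rho>0$ and*

$$
\min(\rho,\Gamma_a)=\min(\Gamma(Q),\Gamma_a). \tag{6}
$$

*If $\rho<\Gamma_a$, then $H$ has, modulo constants, an isolated eigenvalue of finite multiplicity with real part $\rho$.*

*Proof.* The constant coefficient of a function is bounded by its supremum plus the norm of its other terms. Since $P_T$ contracts the supremum norm, $\|P_T\|\le1+2\|S_T\|$.

Only finitely many labels have $A\subset[1,R]$. Every other label satisfies (i), or satisfies (ii) with $n\ge1$. Hence the distance from $S_T$ to the finite-rank operators is at most $e^{-\Gamma_aT}(1+2\|S_T\|)$. The essential spectral radius of $S_1$ is therefore at most $e^{-\Gamma_a}\max(1,e^{-\rho})$.

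If $\rho<\Gamma_a$, this is smaller than $e^{-\rho}$. The spectrum of $S_1$ on the circle of radius $e^{-\rho}$ then has a nonzero Riesz projection $\Pi$ of finite rank, which commutes with $S_t$. Its range contains a continuous nonconstant $F$ with

$$
P_tF=e^{-\lambda t}F+\text{const},\qquad \operatorname{Re}\lambda=\rho .
$$

For $t>0$ the transition probabilities have full support, because the bulk rates are positive and $Q^\pm$ are irreducible. By compactness, $\operatorname{osc}P_tF<\operatorname{osc}F$. So $\rho>0$.

Clearly $\Gamma(Q)\ge\rho$. If $\rho<\Gamma_a$, density gives a local $F$ with $\Pi F\neq0$. Since $\operatorname{osc}$ is a norm on the range of $\Pi$, one has $\operatorname{osc}P_nF\ge ce^{-\rho n}$ for large $n$. This proves (6). ∎

Next we show that $\Gamma(Q)\le\Gamma_0$. Take two initial configurations that differ only at site 1, and let $m_k(t)$ be the difference of the two expectations of $s_k$, with $m_1(0)=2$. For $k\ge1$,

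$$
\dot m_k=-2m_k+\gamma(m_{k-1}+m_{k+1}).
$$

For $\lambda<0$, the transforms $\hat m_k=\int_0^\infty e^{\lambda t}m_k\,dt$ are bounded in $k$. Hence

$$
\hat m_1=z\,(\hat m_0+2/\gamma),\qquad \lambda=\lambda(z),\quad 0<z<1.
$$

The bracket is not identically zero, since $\hat m_0\to0$ as $\lambda\to-\infty$. If $\Gamma(Q)>\Gamma_0$, both transforms would be analytic in a half-plane containing $\Gamma_0$. Then $z(\lambda)$ would be meromorphic at its branch point, which is impossible.

The operator $S_1$ depends norm-continuously on the rates. Its spectral radius is upper semicontinuous, and isolated eigenvalues of finite multiplicity persist under small perturbations. So the left side of (6) is continuous in the rates. Letting $a\to0$ shows that $\Gamma(Q)$ is continuous.

### 3.3 Elimination of the fast states

Call a nonconstant label *left* if $i'=0$ and $A\subset[1,R]$, and define *right* labels similarly. Let $Y$ be spanned by the left labels, the right labels and all the single spins $s_k$. Let $Z$ be spanned by the remaining nonconstant labels. Modulo constants, $H$ has four blocks, of which $H_{YZ}$ maps $Z$ to $Y$.

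**Lemma 3.** *Let $0<\rho_0<\min(\Gamma_*,\Gamma_a)$. There is a $K_1$, independent of $T$, $\varepsilon$, $R$ and $L$, such that in the setting of Lemma 1*

$$
\|S^L_T\|\le K_1e^{-\rho_0T}+\varepsilon,\qquad
\|e^{-TH_{ZZ}}\|\le K_1e^{-2\rho_0T}+\varepsilon. \tag{7}
$$

*The second bound also holds on each half-line.*

*Proof.* By Lemma 2, $\|S_t\|,\|S'_t\|\le Ke^{-\rho_0t}$. The two operators in (7) are given by (4), with the path killed when it reaches the constant label, or when it leaves $Z$, respectively. It suffices to bound them on each monomial, and only case (ii) needs attention.

Let $\tau$ be the time at which the left cluster becomes the constant label, which is absorbing. Define $\tau'$ similarly. Both killing rules depend only on $\tau$, $\tau'$ and the path of the middle cluster.

Divide the amplitude of the left cluster by its initial weight. Its part with $\tau>T$ has norm at most $Ke^{-\rho_0T}$. Its part with $\tau\le T$ is a signed measure in $\tau$. This is either a unit atom at $0$, or has a density equal to the flux into the constant label, which is at most $CKe^{-\rho_0\tau}$. So the total variation is bounded independently of $T$. The same holds on the right.

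Now condition on the middle path. For survival in $Z$ there are three cases.

- If $n=0$, both $\tau$ and $\tau'$ must exceed $T$. This gives $O(e^{-2\rho_0T})$.
- If $n=1$, at least one of them must exceed $T$. This gives $O(e^{-(\rho_0+\Gamma_a)T})$.
- If $n\ge2$, the middle cluster alone gives $O(e^{-2\Gamma_aT})$.

For $S_T^L$, either $n\ge1$ or one of $\tau,\tau'$ exceeds $T$, which gives $O(e^{-\rho_0T})$. On a half-line, the right cluster is the constant label from the start. ∎

Take $T$ large and $\varepsilon$ small in the first bound of (7), and then let $a\to0$ and $\rho_0\uparrow\Gamma_*$. This gives

$$
\liminf_{L\to\infty}\Gamma_L\ge\Gamma_*. \tag{8}
$$

For the opposite inequality, put $\Lambda=\frac32\Gamma_*$. Fix $a$ and $\rho_0$ with $2\rho_0>\Lambda$. If $\Gamma_*<\Gamma_0$, require also $\Gamma_a>\Gamma_*$. By (7) and (5), $R$ can be fixed so that

$$
\|e^{-tH_{ZZ}}\|\le Ce^{-\Lambda't}\qquad(t\ge0) \tag{9}
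$$

for some $\Lambda'>\Lambda$, uniformly in $4R\le L\le\infty$.

So for $\operatorname{Re}\lambda<\Lambda$, the left eigenvectors of $H$ correspond bijectively to the solutions $y$ of $yE(\lambda)=0$, where

$$
E(\lambda)=H_{YY}-\lambda-H_{YZ}(H_{ZZ}-\lambda)^{-1}H_{ZY}.
$$

Here $y$ is a linear functional on $Y$, and the eigenvector equals $-yH_{YZ}(H_{ZZ}-\lambda)^{-1}$ on $Z$. The block $H_{YZ}$ is bounded uniformly in $L$, with or without the weights, since only labels with at most $R+2$ particles are mapped into $Y$.

### 3.4 The characteristic equation

For $R<k<L+1-R$, the column of $E$ belonging to $s_k$ is exactly the bulk equation

$$
(2-\lambda)\,y(s_k)=\gamma\,[y(s_{k-1})+y(s_{k+1})]. \tag{10}
$$

On the half-line, put $\lambda=\lambda(z)$ and $y(s_k)=\alpha z^k$ for $k\ge R$. Collect $\alpha$, and the values of $y$ on the left labels other than $s_R$, into a row vector $u$. The remaining equations, one for each left label, have the form $uM(z)=0$ with $M$ a square matrix. Define

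$$
D(z)=\det M(z),
$$

and define $D'$ in the same way from $Q'$. The columns of $E$ have finite weighted norm, so $D$ is analytic where $0<|z|<e^a$ and $\operatorname{Re}\lambda(z)<\Lambda$.

The part of this domain with $|z|<1$ is connected, since it is the image of a slit half-plane. A zero of $D$ in this part gives a bounded left eigenvector of $S_t$. By Lemma 2, this is impossible when $\lambda(z)<0$. So $D$ does not vanish identically there, and neither does $D'$.

**Proposition 1.** *The values $\lambda(z)$ with $\operatorname{Re}\lambda(z)<\Lambda$ and $z\ne\pm1$ that are eigenvalues of the finite chain, modulo constants, are given by the zeros of an analytic function $\mathcal D_L(z)$. On compact subsets of the domain with $|z|<1$,*

$$
\mathcal D_L(z)=D(z)D'(z)+O(e^{-cL}). \tag{11}
$$

*If $\Lambda>\Gamma_0$, then for $|z-1|\le C/L$,*

$$
\mathcal D_L(z)=D(z)D'(z)-z^{2L+2}D(z^{-1})D'(z^{-1})+O(e^{-cL}). \tag{12}
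$$

*Proof.* We first compare a left column of $E$ on the finite chain with the same column on the half-line. Write

$$
(H_{ZZ}-\lambda)^{-1}=\int_0^\infty e^{\lambda t}e^{-tH_{ZZ}}\,dt.
$$

By (9), the times $t>\delta L$ contribute $O(e^{-cL})$ in both systems.

For $t\le\delta L$, the two path representations agree until a particle comes within two sites of $L/2$. The rightmost particle advances at a rate at most $\gamma$. So for large $L$ this event has probability at most $(5e\gamma\delta)^{L/5}$, while $|e^{\lambda t}W_t|\le e^{C\delta L}$. For small $\delta$, the two columns therefore differ by $O(e^{-cL})$ in the unweighted $\ell^1$ norm. The entries of the half-line column beyond $L/2$ are also exponentially small, because its weighted norm is finite. The right columns are treated in the same way.

For $z\ne\pm1$, the general solution of (10) is

$$
y(s_k)=\alpha z^k+\alpha'z^{L+1-k},\qquad R\le k\le L+1-R.
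$$

The left and right columns now form a square system for $(u,u')$, whose size does not depend on $L$. Let $\mathcal D_L$ be its determinant. The diagonal blocks are $M(z)$ and $M'(z)$, up to exponentially small errors. For $|z|<1$, the other two blocks are exponentially small, which gives (11).

Near $z=1$, let $\mathbf v(z)$ be the row of $M(z)$ belonging to $\alpha$. The other rows depend only on $\lambda$, so they are unchanged by $z\to z^{-1}$. Up to exponentially small errors, $\alpha'$ enters the left equations through the single row $z^{L+1}\mathbf v(z^{-1})$, and $\alpha$ enters the right equations similarly. Both off-diagonal blocks thus have rank one. Replacing the row $\mathbf v(z)$ of $M(z)$ by $\mathbf v(z^{-1})$ gives the determinant $D(z^{-1})$, so Cramer's rule yields (12). ∎

Equation (12) has the form of the characteristic equation of [3], with analytic functions in place of the explicit factors found there. It remains to produce an eigenvalue with real part close to $\Gamma_*$.

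**a)** Suppose $\Gamma_*=\Gamma(Q)<\Gamma_0$. Lemma 2 gives a bounded left eigenvector $\nu$ on the half-line, with eigenvalue $\lambda(z_0)$ of real part $\Gamma_*<\Gamma_a$. We may take $|z_0|<e^{-a}$, because $\operatorname{Re}\lambda(z)\ge\Gamma_a$ for $e^{-a}\le|z|\le1$.

Since $|\nu(s_k)|\le Ce^{ak}$, the solution $z_0^{-k}$ of (10) is absent from $\nu$. Hence $D(z_0)=0$. By (11) and Hurwitz's theorem, $\mathcal D_L$ has zeros tending to $z_0$. The case $\Gamma_*=\Gamma(Q')<\Gamma_0$ is the same.

**b)** Suppose $\Gamma_*=\Gamma_0$. Near $z=1$, write $DD'=c_*(1-z)^j[1+O(1-z)]$, with $c_*\neq0$ and $j\ge0$. By (12),

$$
L^j\,\mathcal D_L(e^{-\zeta/L})\longrightarrow c_*\zeta^j\,[1-(-1)^je^{-2\zeta}]
$$

locally uniformly in $\zeta$. The limit vanishes at $\zeta=i\pi(1+j/2)\neq0$. So the finite chain has an eigenvalue $\Gamma_0+O(L^{-2})$.

In both cases $\limsup\Gamma_L\le\Gamma_*$. Together with (8), this proves Theorem 1. ∎

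## 4 The dynamical phase transition of the system

Define an averaged generator on $\Omega$ by

$$
(\bar Q\phi)(\omega)=\sum_\pm\frac{1\pm\eta\sigma(\omega)}2\,(Q^\pm\phi)(\omega).
$$

It is irreducible. Let $\bar\Gamma>0$ be its gap.

**Theorem 2.** *For every boundary rule,*

$$
\Gamma(rQ)=r\bar\Gamma+o(r)\quad(r\to0),\qquad
\Gamma(rQ)=\Gamma_0\quad\text{for all sufficiently large }r.
$$

*Consequently $r_c=\sup\{r:\Gamma(rQ)<\Gamma_0\}$ is positive and finite, and $\Gamma(rQ)$ is not analytic at $r_c$.*

*Proof.* **Slow boundaries.** At $r=0$, the half-line system is a direct sum over $\omega$ of chains with $s_0=\sigma(\omega)$ frozen. By (3) and (5), each of them contracts modulo constants at the rate $\Gamma_a$.

So $0$ is an isolated semisimple eigenvalue, whose eigenspace consists of the functions of $\omega$. The spectral projection is the stationary expectation at fixed $\omega$. It sends $s_1$ to $\eta\sigma(\omega)$.

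The perturbation $rQ^{s_1}$ is bounded, and its compression to this eigenspace is $r\bar Q$. By first-order perturbation theory [11], the small eigenvalues of $H$ are those of $-r\bar Q$, up to $o(r)$. The rest of the spectrum stays in $\operatorname{Re}\lambda\ge\Gamma_a/2$. Lemma 2 now gives the first assertion.

**Fast boundaries.** Let $\pi^\pm$ be the stationary distributions of $Q^\pm$. Every function of $(\omega,s_1)$ can be written uniquely as $c_0+c_1s_1+u$, where $\pi^\pm u(\cdot,\pm)=0$.

On the space of these $u$, the semigroup $\exp(tQ^{s_1})$ decays exponentially. So for some $q>0$,

$$
|u|=\sup_{t\ge0}e^{qt}\|\exp(tQ^{s_1})u\|_\infty
$$

is a norm in which it contracts at the rate $q$. Multiplication by $s_1$ is an isometry of this space.

Write $\sigma=\sigma_0+\sigma_1s_1+u_\sigma$. Then $|\sigma_0|+|\sigma_1|=\max_\pm|\pi^\pm\sigma|$. This is less than $1$ unless $\sigma$ is constant, and in that case $u_\sigma=0$. So we can choose $\theta>0$ with

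$$
|\sigma_0|+|\sigma_1|+\theta|u_\sigma|\le1. \tag{13}
$$

Truncate the chain at site $n$, freezing $s_{n+1}=1$. Expand a function as $\sum_{A\subset[2,n]}(c_{0A}+c_{1A}s_1+u_A)s_A$, and give it the norm

$$
\sum_A\big(|c_{0A}|+|c_{1A}|+\theta|u_A|\big),
$$

omitting the constant term. For a norm of this $\ell^1$ type, the growth rate of the semigroup is at most the largest initial growth rate of a single term. There are two kinds of terms.

- A nonconstant product of bulk spins is annihilated by $Q^{s_1}$. By (3), each of its particles contributes at most $-2+2\gamma=-\Gamma_0$. For a particle at site 1, this uses (13).
- For a term $us_A$, the boundary contributes at most $-rq$. The flip of $s_1$ contributes at most a constant $C$, independent of $r$, $A$ and $n$. Each particle of $A$ again contributes at most $-\Gamma_0$.

So the norm contracts at the rate $\Gamma_0$ when $r\ge(C+\Gamma_0)/q$. It dominates a fixed multiple of $\operatorname{osc}$, uniformly in $n$. Letting $n\to\infty$ gives $\Gamma(rQ)\ge\Gamma_0$, and Theorem 1 gives equality.

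Finally, $\Gamma(rQ)$ is constant to the right of $r_c$, but not on any interval ending at $r_c$. So it is not analytic there. ∎

By Theorem 1, the limiting gap of the finite chain also has a transition when both boundaries are run at the speed $r$. For the rates (2),

$$
\bar\Gamma=\tfrac12\big[(1+\eta)(g_2+g_4)+(1-\eta)(g_1+g_3)\big].
$$

Thus the transition occurs along every ray of the four-dimensional space of positive rates, including all rays outside the autonomous hyperplane.

## 5 Boundaries satisfying detailed balance

Let the boundary be one spin $s_0$ in a field $B$. The most general flip rate for (2) that satisfies detailed balance is [3]

$$
f_{s_1}\,(1-s_0\,p_{s_1}),\qquad p_\pm=\tanh\beta(B\pm J),\qquad f_\pm>0. \tag{14}
$$

It is autonomous only for $f_+=f_-$. Write $\Gamma(f)$ for its relaxation rate, where $f=(f_+,f_-)$, and put

$$
p=\frac{p_+-p_-}2,\qquad f_*=\frac{1-\gamma}{1-p}.
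$$

Define $\Gamma_{\rm s}(h)=\Gamma_0$ for $h\ge f_*$. For $0<h<f_*$, define $\Gamma_{\rm s}(h)=\lambda(z)$, where $z$ is the unique root in $(\eta,1)$ of

$$
\lambda(z)=2h(1-pz).
$$

This is the rate of the autonomous model $f_+=f_-=h$. Let $\varpi_\pm$ be proportional to $1/\cosh\beta(B\pm J)$, with $\varpi_++\varpi_-=1$, and put

$$
f_{\rm A}=\varpi_+f_++\varpi_-f_-,\qquad
f_{\rm H}=\Big(\frac{\varpi_+}{f_+}+\frac{\varpi_-}{f_-}\Big)^{-1}.
$$

**Theorem 3.** *For all $0<\beta J<\infty$, all $B$ and all $f_\pm>0$, the following hold.*

*(i) The rate satisfies $\Gamma_{\rm s}(f_{\rm H})\le\Gamma(f)\le\Gamma_{\rm s}(f_{\rm A})$.*

*(ii) The fast phase $\{f:\Gamma(f)=\Gamma_0\}$ is convex, and its boundary in the open quadrant is a real-analytic curve. Each ray $rf$ crosses this curve exactly once, at a point with*

$$
f_*/f_{\rm A}\le r_c\le f_*/f_{\rm H}.
$$

*(iii) For $r<r_c$, the function $\Gamma(rf)$ is real-analytic. There is a constant $C_f>0$ such that*

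$$
\Gamma_0-\Gamma(rf)=C_f\,(r_c-r)^2\,[1+o(1)]\qquad(r\uparrow r_c).
$$

*The relaxation time is continuously differentiable at $r_c$, but not twice differentiable.*

### 5.1 Reduction to a scalar equation

Let $\mu$ be the Gibbs measure on the half-line. Under $\mu$, the spins form a Markov chain in which $s_k$ has the conditional mean $\eta s_{k-1}$, and $s_0$ has the variance $v=1/\cosh^2\beta B$. The operator $H$ is self-adjoint in $L^2(\mu)$.

Its $L^2$ gap is at least $\Gamma(f)$, because local functions are dense. If $\Gamma(f)<\Gamma_0$, Lemma 2 supplies a continuous eigenfunction, so the two are equal. Thus $\Gamma(f)$ is the minimum of $\Gamma_0$ and the $L^2$ gap. In particular, it is concave and nondecreasing in $f$, by the variational principle.

Put

$$
\psi=\frac{s_0-\langle s_0\rangle}{\sqrt v},\qquad
\varphi_k=\frac{s_k-\eta s_{k-1}}{\sqrt{1-\eta^2}}\quad(k\ge1),\qquad
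\varphi_A=\prod_{k\in A}\varphi_k.
$$

Successive conditioning shows that the $\varphi_A$ and $\psi\varphi_A$ form an orthonormal basis. Write

$$
H=H_0+V,\qquad V=f_+V_++f_-V_-,
$$

where $H_0$ describes the bulk flips. Here $V_\pm=2\cdot1_{\{s_1=\pm1\}}(1-\mathbb E_0)\ge0$, and $\mathbb E_0$ is the conditional expectation given all spins except $s_0$.

We need a simple form of the known particle structure of the Glauber generator [12, 13]. Fix $s_0$. By counting dimensions, the $\varphi_A$ with $|A|\le n$ span the polynomials of degree at most $n$. These are preserved by $H_0$. By symmetry, $H_0$ then preserves each sector $|A|=n$.

By (3), the $\ell^1$ norm of the coefficients of degree $n$ decays at least as $e^{-n\Gamma_0t}$. So $H_0\ge n\Gamma_0$ in that sector. In the sector $n=1$, a direct calculation gives, for $G=\sum_kx_k\varphi_k$,

$$
\langle G,(H_0-\Gamma_0)G\rangle=\gamma(1-\eta)|x_1|^2+\gamma\sum_{k\ge1}|x_{k+1}-x_k|^2. \tag{15}
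$$

Let $\mathcal K$ be the orthogonal complement of $1$ and $\psi$. For $G\in\mathcal K$, let $G^\perp$ be its part orthogonal to all the $\varphi_k$, and put $\mathcal E(G)=\langle G,(H-\Gamma_0)G\rangle$. Then, locally uniformly in $f$,

$$
\langle G,VG\rangle\le\mathcal E(G),\qquad \|G^\perp\|^2\le C\,\mathcal E(G). \tag{16}
$$

The first inequality follows from $H_0\ge\Gamma_0$ on $\mathcal K$. For the second, note that $H_0-\Gamma_0$ controls all sectors with $n\ge2$. By (15), it also controls the coefficient of $\psi\varphi_1$.

To control the coefficients $y_k$ of $\psi\varphi_k$ with $k\ge2$, expand

$$
G=\sum_{A\subset\{2,3,\dots\}}G_A(s_0,s_1)\,\varphi_A,\qquad
\langle G,VG\rangle=\sum_A\langle G_A,VG_A\rangle .
$$

The function $G_{\{k\}}$ is the sum of a constant, of $y_k\psi$, and of terms that belong to the sector $n=2$ of $G$. Since $V1=0$ and $\langle\psi,V\psi\rangle>0$, the sum $\sum_{k\ge2}|y_k|^2$ is at most $C\mathcal E(G)$. This proves (16).

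For $\lambda<\Gamma_0$, define

$$
\Phi(\lambda,f)=\min_{G\in\mathcal K}\langle\psi+G,(H-\lambda)(\psi+G)\rangle, \tag{17}
$$

and let $F=\psi+G$ be the minimizer. This is the Schur complement of $H-\lambda$ on the space orthogonal to the constants. It is analytic in $(\lambda,f)$, and

$$
(H-\lambda)F=\Phi\,\psi,\qquad \partial_\lambda\Phi=-\|F\|^2 .
$$

Hence, for $\lambda<\Gamma_0$, the sign of $\Phi(\lambda,f)$ is that of $\Gamma(f)-\lambda$.

By (16), $|\langle V\psi,G\rangle|^2\le\langle\psi,V\psi\rangle\,\mathcal E(G)$. Comparison with $G=0$ in (17) then gives

$$
\mathcal E(G)\le4\langle\psi,V\psi\rangle. \tag{18}
$$

So $\Phi$ has a finite limit $\Phi_0(f)$ as $\lambda\uparrow\Gamma_0$, and the fast phase is the set $\Phi_0\ge0$. The function $\Phi_0$ is concave, being an infimum of affine functions.

It is also real-analytic. Indeed, change $f_\pm$ by complex amounts of modulus at most $f_\pm/2$. By (16), this perturbs the form of $H-\lambda$ on $\mathcal K$ with relative bound at most $1/2$, uniformly in $\lambda<\Gamma_0$. The Neumann series for $\Phi$ is therefore uniformly bounded, and Vitali's theorem applies. In particular, $\Phi$ is jointly continuous up to $\lambda=\Gamma_0$.

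Although $F$ is not known explicitly, its one-point components are. Let $0<\lambda=\lambda(z)<\Gamma_0$, so that $\eta<z<1$, and put $m_k=\langle F,s_k\rangle$. Then $m_0=\sqrt v$. Pairing the equation for $F$ with $s_k$, $k\ge1$, gives

$$
(2-\lambda)m_k-\gamma(m_{k-1}+m_{k+1})=\Phi\sqrt v\,\eta^k .
$$

The bounded solution is

$$
m_k=\sqrt v\,\Big[\Big(1+\frac\Phi\lambda\Big)z^k-\frac\Phi\lambda\,\eta^k\Big]. \tag{19}
$$

### 5.2 The position of the transition

First let $f_+=f_-=h$. Pairing the equation for $F$ with $s_0$ gives $(2h-\lambda)m_0-2hp\,m_1=\Phi m_0$. By (19),

$$
\Phi(\lambda,h,h)=\frac{2h(1-pz)-\lambda}{1+2hp(z-\eta)/\lambda}. \tag{20}
$$

So $\Gamma(h,h)=\Gamma_{\rm s}(h)$.

In this case the closed span of $\psi$ and the $\varphi_k$ reduces $H$, so the minimizer $F^*$ is linear in the spins. Therefore $\langle F^*,V_\pm F^*\rangle$ is proportional to

$$
\mu(s_1=\pm1)\,(1-p_\pm^2)\ \propto\ \varpi_\pm .
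$$

Now let $f$ be general. Using the $F^*$ that belongs to $h=f_{\rm A}$ as a trial function in (17) gives

$$
\Phi(\lambda,f)\le\Phi(\lambda,f_{\rm A},f_{\rm A}).
$$

For the opposite bound we use the dual variational argument familiar from Thomson's principle. Take $h=f_{\rm H}$ and $U=V_++V_-$. For a real function $\tilde F=F^*+\tilde G$ with $\tilde G\in\mathcal K$, positivity of $V_\pm$ gives

$$
f_\pm\langle\tilde F,V_\pm\tilde F\rangle\ge2h\langle\tilde F,V_\pm F^*\rangle-\frac{h^2}{f_\pm}\langle F^*,V_\pm F^*\rangle .
$$

Add the two inequalities. The last terms sum to $-h\langle F^*,UF^*\rangle$, so

$$
\langle\tilde F,(H-\lambda)\tilde F\rangle\ge\Phi(\lambda,h,h)+2\langle\tilde G,(H_0+hU-\lambda)F^*\rangle+\langle\tilde G,(H_0-\lambda)\tilde G\rangle .
$$

The second term vanishes because $F^*$ is a minimizer, and the third is nonnegative. Hence $\Phi(\lambda,f)\ge\Phi(\lambda,f_{\rm H},f_{\rm H})$. This proves (i).

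Along a ray, $\Phi_0(rf)\le r\langle\psi,V\psi\rangle-\Gamma_0$ is negative for small $r$. It is positive for large $r$, by the lower bound just proved and (20). By concavity it has exactly one zero $r_c$, and

$$
b_1:=\frac{d}{dr}\Phi_0(rf)\Big|_{r=r_c}>0 .
$$

The implicit function theorem, the concavity of $\Phi_0$ and part (i) now give (ii).

### 5.3 The order of the transition

From (19),

$$
\langle F,\varphi_k\rangle=\sqrt{\frac v{1-\eta^2}}\,\Big(1+\frac\Phi\lambda\Big)(z-\eta)\,z^{k-1}.
$$

By (16) and (18), the rest of $F$ has a bounded norm as $\lambda\uparrow\Gamma_0$. Put $z=e^{-\kappa}$. Then, locally uniformly in $f$,

$$
\partial_\kappa\Phi=2\gamma\sinh\kappa\,\|F\|^2
=\gamma v\Big(1+\frac\Phi\lambda\Big)^2\frac{(z-\eta)^2}{z(1-\eta^2)}+O(\kappa).
$$

As $(\kappa,r)\to(0,r_c)$, one has $\Phi\to0$, and this derivative tends to

$$
b_2=\gamma v\,\frac{1-\eta}{1+\eta}=\frac{\gamma\,e^{-2\beta J}}{\cosh^2\beta B}>0 .
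$$

So

$$
\Phi=b_1(r-r_c)+b_2\kappa+o(|r-r_c|+\kappa).
$$

By the continuity of $\Gamma$, the zero of $\Phi$ tends to $\kappa=0$ as $r\uparrow r_c$. It therefore satisfies $\kappa\sim b_1(r_c-r)/b_2$. Since $\Gamma_0-\lambda\sim\gamma\kappa^2$, the quadratic law follows, with $C_f=\gamma b_1^2/b_2^2$.

Analyticity for $r<r_c$ follows from $\partial_\lambda\Phi<0$. Concavity and the quadratic law imply that $d\Gamma/dr\to0$ as $r\uparrow r_c$. So $\Gamma$ is continuously differentiable at $r_c$. It has no second derivative there, since it is constant on the right and $C_f>0$. This completes the proof of Theorem 3. ∎

The quadratic law is the one known for a bound state emerging from a threshold resonance of a Schrödinger operator [14]. Equations (16) and (19) show that this mechanism operates in the interacting problem, for every rule of the form (14).

### 5.4 Examples

For the Metropolis rule at the boundary,

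$$
2f_\pm=1+e^{-2\beta|B\pm J|},
$$

which is non-autonomous whenever $B\ne0$. The two values differ by a factor less than 2, so $f_{\rm A}/f_{\rm H}\le9/8$. Theorem 3 thus fixes the critical speed within a factor $9/8$, at all temperatures and fields.

On the autonomous line, the critical value $f_*$ agrees with the criterion $g_2+g_4=\Gamma_0$ of [3]. It is smaller than 1, since $p\le\eta<\gamma$. The statement in [3] that there is no transition for $f_+=f_-\le1$ comes from a term $2(1-f_+)$ omitted when (14) is substituted into that criterion.

Without detailed balance, the quadratic law can fail, because of the complex modes found in [4]. For autonomous rates at both ends, $H$ acts on polynomials of degree $n$, modulo lower degrees, as $n$ free fermions governed by the tridiagonal one-point matrix. So the full gap is the one-point gap of [3, 4].

Take $\gamma=1/3$, $g_1=g_3=r/6$ and $g_2=g_4=5r/6$. The boundary modes solve $\lambda(z)=r(1+2z/3)$. Near $r=1$ the two roots are complex, with $|z|^2=1/(2r+1)$, and

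$$
\Gamma=\min\Big\{\frac43,\ \frac{r(r+3)}{2r+1}\Big\}.
$$

The first derivative jumps from $7/9$ to $0$ at $r=1$.

Thus the existence of the transition holds for all boundary rules, while its order depends on the rule. Uniqueness of the transition along a ray has been proved here only for the rules (14). No closed formula for $r_c$ is claimed outside the autonomous family.
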